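# The first variation of quadratic core entropy and its sharp modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(\theta)$ be the quadratic core entropy at the external angle $\theta$, and let $\alpha=h(\theta)/\log2$. We prove a first-order expansion of $h$ at every angle with $h(\theta)>0$. It implies that $h$ is Hölder with the critical exponent $\alpha$ itself whenever $\theta$ is non-recurrent or has a finite Hubbard tree. This fails at typical angles. The sharp modulus is $\delta^\alpha(\log^*\frac1\delta)^{1-\alpha}$ almost everywhere, and $\delta^\alpha(\log\log\frac1\delta)^{1-\alpha}$ in the worst case, which is Baire generic. We also prove that the graph of $h$ is asymptotically self-similar at every rational angle of positive entropy.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $h:\mathbb T\to[0,\log 2]$ be the core entropy. Put
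$$\lambda(\theta)=e^{h(\theta)},\qquad \alpha(\theta)=\frac{h(\theta)}{\log2},\qquad \omega(\theta,\delta)=\sup_{|\phi-\theta|\le\delta}|h(\phi)-h(\theta)|.$$
We regard functions on $\mathbb T$ as periodic functions on $\mathbb R$, and write $\theta_k=2^k\theta\in\mathbb T$. An angle is *non-recurrent* if it is isolated in its own orbit under doubling. This includes all rational angles.

### Previous results

Tiozzo [Ti1] and Dudko–Schleicher [DS] proved that $h$ is continuous. Bruin–Schleicher [BS] and Tiozzo conjectured that its Hölder exponent at $\theta$ is $\alpha(\theta)$. For $h(\theta)>0$ the following is known.

- Tiozzo [Ti2] proved the conjecture for the restriction of $h$ to real angles.
- Haßler and Schleicher [HS] proved $\omega(\theta,\delta)=O(\delta^{\alpha-\varepsilon})$ for every $\varepsilon>0$, provided that $\theta$ is non-recurrent and, in addition, has a finite Hubbard tree or is renormalizable over a base of positive entropy.
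- Kewarth [Ke] recently proved that the supremum of the Hölder exponents at $\theta$ always equals $\alpha$, that is, $\liminf_{\delta\to0}\log\omega(\theta,\delta)/\log\delta=\alpha$. He also treats unicritical polynomials of higher degree. This statement does not decide whether the supremum is attained.
- Jung [Ju] computed the asymptotics of $h$ along particular sequences tending to rational angles, and asked whether the graph is self-similar there.

### New results

Let $\log^*x$ be the number of times one must apply $\log$ to $x$ to obtain a number at most $1$.

**Theorem A (sharp modulus).** *Let $\theta$ lie in the open set $\Omega=\{h>0\}$, and put $\alpha=\alpha(\theta)$ and $Q(\delta)=\omega(\theta,\delta)/\delta^\alpha$.*

*(a) For every $\theta\in\Omega$ we have $\liminf_{\delta\to0}Q(\delta)>0$ and*
$$Q(\delta)\le C\,(\log\log\tfrac1\delta)^{1-\alpha}\qquad(0<\delta\le\tfrac1{16}),$$
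*where $C$ depends only on a positive lower bound for $h(\theta)$.*

*(b) If $\theta$ is non-recurrent, or if its Hubbard tree is finite, then $\omega(\theta,\delta)\asymp\delta^\alpha$.*

*(c) If $\theta$ has a dense orbit, then $\limsup_{\delta\to0}Q(\delta)=\infty$. Thus $h$ is not $\alpha$-Hölder at $\theta$.*

*(d) For Lebesgue almost every $\theta\in\Omega$,*
$$0<\limsup_{\delta\to0}\frac{Q(\delta)}{(\log^*\frac1\delta)^{1-\alpha}}<\infty .$$

*(e) For a residual set of $\theta\in\Omega$,*
$$0<\limsup_{\delta\to0}\frac{Q(\delta)}{(\log\log\frac1\delta)^{1-\alpha}}<\infty .$$

Part (b) removes the $\varepsilon$ from the main theorem of [HS], shows that either of its two hypotheses suffices alone, and gives a matching lower bound at every small scale. Part (a) sharpens the quadratic case of [Ke] and makes it locally uniform. Parts (c)–(e) show that the conjectured exponent is typically not attained, and measure the failure up to constants.

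Theorem A comes from a first-order formula, which we now state. The two preimages of $\theta$ cut $\mathbb T$ into the *semicircles* $[\frac\theta2,\frac{\theta+1}2)$ and $[\frac{\theta+1}2,\frac\theta2+1)$. Let $S_\theta(x,y)$ be $1$ if $x$ and $y$ lie in different semicircles, and $0$ otherwise. On bounded functions on $\mathbb T^2$, with the supremum norm, define
$$T_\theta g(x,y)=\begin{cases}g(2x,2y)&\text{if }S_\theta(x,y)=0,\\ g(2x,\theta)+g(\theta,2y)&\text{if }S_\theta(x,y)=1.\end{cases}$$
This is Thurston's entropy algorithm, applied to all pairs of angles. Put
$$D_t=\sum_{n\ge0}t^n\,T_\theta^nS_\theta .$$
A *normalized eigenmetric* is a uniform limit of $(1-\lambda(\theta)t)D_t$ along a sequence $t\uparrow1/\lambda(\theta)$. Below, $[\theta,\phi]$ is the real interval between $\theta$ and $\phi$, in either order, and $\operatorname{osc}=\max-\min$.

**Theorem B (first variation).** *Let $h(\theta)>0$. Normalized eigenmetrics exist, and they are non-zero continuous pseudometrics. Let $d$ be one, and put $\psi=d(0,\cdot)$. Then*
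$$\lambda(\phi)-\lambda(\theta)=2\big(\psi(\phi)-\psi(\theta)\big)+o\big(\operatorname{osc}_{[\theta,\phi]}\psi\big)$$
*as $\phi\downarrow\theta$. If $\theta$ is not periodic, the same holds as $\phi\uparrow\theta$.*

At a periodic angle, the left-hand expansion is obtained by applying the theorem at $-\theta$, since $h(-\phi)=h(\phi)$.

For example, at $\theta=\frac12$ we have $T_\theta^nS_\theta(0,x)=2^{n+1}\min(x,1-x)+O(1)$ on $[0,1]$. Hence $\lambda(\frac12+x)=2-4|x|+o(x)$, in agreement with the sequences computed in [Ju, Section 3.1].

The last theorem answers Jung's question.

**Theorem C (self-similarity).** *Let $\theta$ be rational with eventual period $p$ under doubling, and suppose $\lambda_0=\lambda(\theta)>1$. Then*
$$G(x)=\lim_{n\to\infty}\lambda_0^{np}\big(\lambda(\theta+2^{-np}x)-\lambda_0\big)$$
*exists locally uniformly on $\mathbb R$. The function $G$ is continuous, is non-constant on each half-line, and satisfies $G(2^px)=\lambda_0^pG(x)$.*

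### Results used

**(F1)** The function $h$ is continuous [Ti1, DS].

**(F2)** Let $\phi\ne0$ be dyadic, with orbit $O$. Then $\lambda(\phi)$ is the spectral radius of $T_\phi$ on the symmetric functions on $O\times O$ that vanish on the diagonal. This is Thurston's algorithm [Ga, Ju, Ti1]. No point of $O$ is a preimage of $\phi$, so endpoint conventions play no role.

**(F3)** Every local maximum of $h$ is dyadic [DS]. In particular $\alpha(\theta)<1$ for irrational $\theta$.

**(F4)** Let $\psi\ge0$ be continuous on $[0,1]$ with $\psi(0)=\psi(1)=0$. The metric quotient of the pseudometric $\psi(x)+\psi(y)-2\min_{[x,y]}\psi$ is a compact real tree [DLG, Theorem 2.1].

Hubbard trees, in the sense of [HS, Theorem 2.4], are used only to interpret the hypothesis of Theorem A(b).

The construction of an invariant metric from a generating function goes back to Milnor and Thurston [MT]. Eigenvectors on postcritical pairs that satisfy the triangle inequality are used in [Ke]. Lemma 4 below appears there with essentially the same proof; see also [HS, Section 7].

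## 2. Eigenmetrics

We write $T=T_\theta$ and $S=S_\theta$. The operator $T$ is positive, and $T1=1+S$. Hence $\|T\|\le2$ and
$$T^n1=1+\sum_{k<n}T^kS.\tag{1}$$

Let $\phi\neq0$ be dyadic. By (1) and (F2), the spectral radius of $T_\phi$ on *all* functions on $O\times O$ is also $\lambda(\phi)$. The Perron–Frobenius theorem gives a probability measure $u_\phi$ on $O\times O$ such that
$$u_\phi(T_\phi g)=\lambda(\phi)\,u_\phi(g)\quad\text{for all }g.\tag{2}$$
Here $u_\phi(g)$ denotes the integral of $g$.

A bounded pseudometric $g$ on $\mathbb T$ is *planar* if, whenever $x_1\le x_2\le x_3\le x_4\le x_1+1$, the numbers $g_{ij}=g(x_i,x_j)$ satisfy
$$g_{13}+g_{24}=\max(g_{12}+g_{34},\ g_{14}+g_{23}).\tag{3}$$
For $\lambda>1$, an *eigenmetric for $(\theta,\lambda)$* is a non-zero continuous planar pseudometric $d$ with $T_\theta d=\lambda d$.

For real $x\le y$ put
$$P_n(x,y)=\#\{(k,z):1\le k\le n,\ z\in(x,y],\ 2^kz\equiv\theta \bmod 1\}.$$

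**Lemma 1.**

*(i) If $g$ is planar and $t\ge0$, then $S+tTg$ is planar.*

*(ii) $T^n1(x,y)\le1+P_n(x,y)$. In particular, $T^n1(x,y)\le n+1$ if $|x-y|\le2^{-n}$.*

*(iii) If $g$ is a bounded pseudometric and $|\phi-\theta|<1$, then $\|T_\phi g-T_\theta g\|\le2\operatorname{diam}_g[\theta,\phi]$.*

*Proof.* (i) The function $g'=S+tTg$ is the pseudometric obtained by joining two copies of $(\mathbb T,tg)$ at $\theta$ by an edge of length one. Condition (3) is invariant under cyclic relabelling, and it is automatic if two of the points coincide. There are three remaining cases.

If all four points lie in one semicircle, doubling preserves their cyclic order, and (3) is inherited from $g$.

If exactly $x_1,x_2,x_3$ lie in one semicircle, each of the three sums in (3) for $g'$ equals $1+tg(\theta,2x_4)$ plus $t$ times the corresponding sum for $g$ at the cyclically ordered points $2x_1,2x_2,2x_3,\theta$.

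If $x_1,x_2$ lie in one semicircle and $x_3,x_4$ in the other, then
$$g'_{13}+g'_{24}=g'_{14}+g'_{23}=2+t\sum_i g(2x_i,\theta)\ge g'_{12}+g'_{34}.$$

(ii) Use induction and the identity $P_n(x,y)=P_1(x,y)+P_{n-1}(2x,2y)$. The case $S(x,y)=0$ is immediate. If $S(x,y)=1$, there is $z\in(x,y]$ with $2z\equiv\theta$, and
$$T^n1(x,y)=T^{n-1}1(2x,2z)+T^{n-1}1(2z,2y)\le2+P_{n-1}(2x,2y)\le1+P_n(x,y).$$

(iii) If $S_\phi(x,y)=S_\theta(x,y)$, the difference is at most $2g(\theta,\phi)$. Otherwise one of $2x,2y$, say $2x$, lies in $[\theta,\phi]$ modulo $1$. For $z\in\{\theta,\phi\}$ we then have
$$0\le g(2x,z)+g(z,2y)-g(2x,2y)\le2g(2x,z)\le 2\operatorname{diam}_g[\theta,\phi].\qquad\square$$

Let $d$ be an eigenmetric for $(\theta,\lambda)$. Lemma 1(ii) gives
$$d(x,y)\le\lambda^{-n}\big(1+P_n(x,y)\big)\|d\|,\tag{4}$$
$$d(x,y)\le(n+1)\lambda^{-n}\|d\|\quad\text{if }|x-y|\le2^{-n}.\tag{5}$$
The triangle inequality gives
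$$d(2x,2y)\le\lambda d(x,y).\tag{6}$$
Every $x$ shares a semicircle with $0$ or with $\frac12$, so $d(0,x)\le d(0,\frac12)+\lambda^{-1}d(0,2x)$. Taking the supremum over $x$ and using $d\ne0$, we obtain
$$2d(0,\theta)=\lambda d(0,\tfrac12)>0.\tag{7}$$

Let $r(\theta)=\lim\|T_\theta^n1\|^{1/n}$ be the spectral radius of $T_\theta$.

**Lemma 2.** *Suppose $r=r(\theta)>1$. Then $\|D_t\|\ge(r-1)/(1-rt)$ for $0<t<1/r$. Every sequence $t\uparrow1/r$ has a subsequence along which $D_t/\|D_t\|$ converges uniformly to an eigenmetric for $(\theta,r)$.*

*Proof.* Let $R=\sum t^nT^n1$. By (1), $R=(1+tD_t)/(1-t)$. We have $R\ge1$ and
$$tTR=R-1\le(1-1/\|R\|)R.$$
Iterating gives $tr\le1-1/\|R\|$, which is the first claim.

By Lemma 1(i), the partial sums of $D_t$ are planar, and hence so is $D_t$. Also $D_t=\sum_{k<n}t^kT^kS+t^nT^nD_t$. So (1) and Lemma 1(ii) give
$$\frac{D_t(x,y)}{\|D_t\|}\le\frac n{\|D_t\|}+(n+1)r^{-n}\quad\text{if }|x-y|\le2^{-n}.$$
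Since $\|D_t\|\to\infty$, these pseudometrics are asymptotically equicontinuous. A subsequence that converges at all dyadic pairs therefore converges uniformly, and its limit $d$ is a continuous planar pseudometric of norm one. The identity $D_t=S+tTD_t$ gives $Td=rd$. $\square$

**Lemma 3.** *Let $\lambda(\theta)>1$.*

*(i) Suppose $\theta^{(j)}\to\theta$ and $d_j$ is an eigenmetric of norm one for $(\theta^{(j)},\lambda(\theta^{(j)}))$. Then a subsequence of $(d_j)$ converges uniformly to an eigenmetric for $(\theta,\lambda(\theta))$.*

*(ii) An eigenmetric for $(\theta,\lambda(\theta))$ exists.*

*Proof.* (i) The $d_j$ are equicontinuous by (5) and (F1). By Lemma 1(iii), $\|T_\theta d_j-\lambda(\theta^{(j)})d_j\|\to0$. Apply the Arzelà–Ascoli theorem.

(ii) By (i) and (F1), we may assume that $\theta$ is dyadic. It is non-zero because $h(0)=0$. By (F2), $r(\theta)\ge\lambda(\theta)>1$, so Lemma 2 gives an eigenmetric for $(\theta,r(\theta))$. The orbit of $\theta$ contains $0$ and $\frac12$, so by (7) the restriction of this eigenmetric to the orbit is non-zero. Now (F2) gives $r(\theta)=\lambda(\theta)$. $\square$

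## 3. Non-degeneracy

An eigenmetric may vanish on pairs of distinct points. We show that such pairs produce strictly less growth than the eigenvalue. In Lemmas 4 and 5, $d$ is an eigenmetric for $(\theta,\lambda)$.

**Lemma 4.** *If $p\ge1$ is minimal with $d(\theta,\theta_p)=0$, then $p\ge2$ and $\lambda^{p-1}\ge2$.*

*Proof.* If $p=1$, both cases in the definition of $T$ give $\lambda d(0,\theta)=d(0,\theta)$, contrary to (7). So $p\ge2$.

By (6), $d(\theta_i,\theta_j)$ depends only on $i$ and $j$ modulo $p$. Choose $0<k<p$ to minimize $m=d(\theta,\theta_k)>0$. For each $j\geq 1$, the number $\lambda d(\theta_{j-1},\theta_{k+j-1})$ equals
$$d(\theta_j,\theta_{k+j})\qquad\text{or}\qquad d(\theta_j,\theta)+d(\theta,\theta_{k+j}).$$
These two expressions agree if $p$ divides $j$ or $k+j$. Since $\lambda^pm\ne m$, there is a first $j\le p$ at which the first alternative fails. For this $j$ we have $j<p$ and $\lambda^jm\ge2m$. $\square$

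**Lemma 5.** *There are $n\ge1$ and $C>0$ such that, for all $\phi$ close to $\theta$,*
$$T_\phi^n1\le\tfrac12\lambda^n+Cd.$$

*Proof.* Let $Z_n(x)$ be the number of $k\in[1,n]$ with $d(2^kx,\theta)=0$. If $k<k'$ both have this property, then $d(\theta,\theta_{k'-k})=0$ by (6). By Lemma 4, either $Z_n\le1$ for all $n$, or $Z_n\le1+n/p$ with $2^{1/p}<\lambda$. We can therefore fix $n$ such that $2^{Z_n(x)}\le\frac12\lambda^n$ for all $x$.

Since $T_\phi^n1\le2^n$, it suffices to show that $T^n_\phi1(x,y)\le\frac12\lambda^n$ whenever $|\phi-\theta|$ and $d(x,y)$ are small enough. Suppose this fails along sequences with $\phi^{(j)}\to\theta$, $d(x_j,y_j)\to0$ and $x_j\to x$.

Expanding the definition, $T^k_{\phi^{(j)}}g(x_j,y_j)$ is the sum of $g$ over the links of a chain of angles from $2^kx_j$ to $2^ky_j$. From step $k-1$ to step $k$ the number of links at most doubles, and it increases only if the $k$th chain contains $\phi^{(j)}$. By Lemma 1(iii), the $d$-length of the $k$th chain is
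$$T^k_{\phi^{(j)}}d(x_j,y_j)=\lambda^kd(x_j,y_j)+o(1)\longrightarrow0.$$
So if $d(2^kx,\theta)>0$, that chain does not contain $\phi^{(j)}$ for large $j$. The $n$th chain therefore has at most $2^{Z_n(x)}$ links for large $j$, a contradiction. $\square$

**Proposition 6.** *If $\lambda=\lambda(\theta)>1$, then normalized eigenmetrics exist, and each is an eigenmetric for $(\theta,\lambda)$.*

*Proof.* Take an eigenmetric $d$ from Lemma 3. Its existence shows that $r(\theta)\ge\lambda$. Apply $T^k$ to the inequality of Lemma 5 with $\phi=\theta$. The numbers $a_k=\lambda^{-k}\|T^k1\|$ satisfy $a_{k+n}\le\frac12a_k+C\lambda^{-n}\|d\|$, so they are bounded. Hence $r(\theta)=\lambda$, and with Lemma 2,
$$\lambda-1\le(1-\lambda t)\|D_t\|\le\sup_ka_k.$$
The second part of Lemma 2 completes the proof. $\square$

If $d$ is an eigenmetric for $(\theta,\lambda(\theta))$ and $\phi\ne0$ is dyadic, then (2) gives the basic identity
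$$\big(\lambda(\phi)-\lambda(\theta)\big)\,u_\phi(d)=u_\phi(T_\phi d-T_\theta d).\tag{8}$$

**Proposition 7.** *For each $h_0>0$ there are $C,\delta_0>0$ with the following property. If $h(\theta)\ge h_0$ and $d$ is an eigenmetric of norm one for $(\theta,\lambda(\theta))$, then*
$$|h(\phi)-h(\theta)|\le C\operatorname{diam}_d[\theta,\phi]\qquad\text{whenever }|\phi-\theta|<\delta_0 .$$

*Proof.* By continuity we may take $\phi$ dyadic and non-zero. We have $|h(\phi)-h(\theta)|\le|\lambda(\phi)-\lambda(\theta)|$. So by (8) and Lemma 1(iii), it suffices to bound $u_\phi(d)$ from below.

Suppose there is no such bound for any $\delta_0$. By compactness and Lemma 3(i), there are $\theta^{(j)},\phi^{(j)}\to\theta$ and $d_j\to d$ with $u_{\phi^{(j)}}(d_j)\to0$, where $d$ is an eigenmetric for $(\theta,\lambda(\theta))$. Then $u_{\phi^{(j)}}(d)\to0$. Integrating the inequality of Lemma 5 gives
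$$\lambda(\phi^{(j)})^n\le\tfrac12\lambda(\theta)^n+o(1),$$
which contradicts (F1). $\square$

## 4. The tree of an eigenmetric

Fix an eigenmetric $d$ for $(\theta,\lambda)$ and put $\psi=d(0,\cdot)$. By (7) we may take $0<\theta<1$.

Write $(x|y)=\frac12(\psi(x)+\psi(y)-d(x,y))$. For $0\le x\le z\le y\le1$, condition (3) at the points $0,x,z,y$ says that $(x|y)=\min\{(x|z),(z|y)\}$. Subdividing $[x,y]$ finely and using uniform continuity, we get $(x|y)=\min_{[x,y]}\psi$. That is,
$$d(x,y)=\psi(x)+\psi(y)-2\min_{[x,y]}\psi.\tag{9}$$
In particular, for intervals $I\subset[0,1]$,
$$\operatorname{osc}_I\psi\le\operatorname{diam}_dI\le2\operatorname{osc}_I\psi.\tag{10}$$

By (F4), $X=\mathbb T/\{d=0\}$ is a compact real tree. Let $\pi:\mathbb T\to X$ be the projection. By (6), doubling induces a continuous map $f:X\to X$. Put
$$\beta=\pi(0),\qquad v=\pi(\theta),\qquad v_k=f^k(v),\qquad c=\pi(\tfrac\theta2)=\pi(\tfrac{\theta+1}2).$$
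The last equality holds because $Td=\lambda d$.

The two semicircles project to compact subtrees $X_0\ni\beta$ and $X_1\ni v$. The equation $Td=\lambda d$ shows that $X_0\cap X_1=\{c\}$, and that $f$ maps each $X_i$ onto $X$ by a similarity of ratio $\lambda$. Thus $f^{-1}(v)=\{c\}$, and every connected set that avoids $c$ lies in a single $X_i$. We have $c\ne\beta$ by (7), and $c\ne v$ by Lemma 4.

A *direction* at $w\in X$ is a component of $X\setminus\{w\}$. Let $B_0$ be the direction at $v$ that contains $X_0$. It contains both $\beta$ and $c$.

**Lemma 8.** *Every $v_k$ lies in $B_0\cup\{v\}$.*

*Proof.* The image $\mu$ of Lebesgue measure under $\pi$ is $f$-invariant and has full support. Put $M=\mu(B_0)\ge\frac12$. We show by induction that every direction at $v_k$ has measure at most $M$. This is clear when $v_k=v$.

Suppose $v_k\ne v$, so that $v_{k-1}\ne c$. A direction at $v_k$ that avoids $v$ is contained in a direction at $v$, so its measure is at most $M$. Let $B'$ be the direction at $v_k$ containing $v$, and let $B$ be the direction at $v_{k-1}$ containing $c$. If $a\notin B$, then $v_{k-1}\in[a,c]$. Hence $v_k\in[f(a),v]$, and so $f(a)\notin B'$. Thus $f^{-1}(B')\subset B$, and $\mu(B')\le\mu(B)\le M$. This completes the induction.

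Now suppose $v_k\notin B_0\cup\{v\}$. The direction at $v_k$ containing $v$ contains $B_0$. It also contains a small ball about the midpoint of $[v,v_k]$, disjoint from $B_0$. Its measure therefore exceeds $M$, a contradiction. $\square$

The next lemma will let us evaluate the right side of (8).

**Lemma 9.** *Fix $k\ge1$. For all $z\in X$ sufficiently close to $v$,*
$$d(f^kz,z)-d(f^kz,v)=d(\beta,z)-d(\beta,v).$$

*Proof.* The function $w\mapsto d(w,z)-d(w,v)$ depends only on the point of $[v,z]$ nearest to $w$. So it suffices to show that $[\beta,f^kz]$ meets $[v,z]$ in at most one point.

If $v_k\ne v$, then $v\notin[\beta,v_k]$ by Lemma 8, and the two arcs are disjoint for $z$ close to $v$.

Suppose now that $v_k=v$. Then the orbit $\mathcal O$ of $v$ contains $c$. For a direction $B$ at a point $w$, let $f_*B$ be the direction at $f(w)$ that contains the images of the points of $B$ near $w$. We claim that $B_0$ is the unique direction at $v$ fixed by $f_*^k$.

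If $c\notin B$, then $f$ maps $B$ into $f_*B$ by a similarity of ratio $\lambda$. If $c\in B$, then $v\in f_*B$. In either case, if $B$ meets $\mathcal O$, so does $f_*B$. Since $c\in B_0$, Lemma 8 gives $f_*^kB_0=B_0$. Conversely, let $B$ be a direction at $v$ with $f_*^kB=B$. Some $f_*^jB$ with $0\le j<k$ contains $c$, since otherwise $\operatorname{diam}B\ge\lambda^k\operatorname{diam}B$. So $B$ meets $\mathcal O$, and $B=B_0$ by Lemma 8. This proves the claim.

Choose a ball $W$ about $v$ that contains no other point of the finite set $\bigcup_{j<k}f^{-j}(c)$. For each direction $B$ at $v$, the map $f^k$ is a similarity of ratio $\lambda^k$ on $(B\cap W)\cup\{v\}$, and it sends $B\cap W$ into $f_*^kB$. Let $z\in B\cap W$.

If $B\ne B_0$, then $\beta$ and $f^kz$ both lie outside $B$. Hence $[\beta,f^kz]\cap[v,z]\subset\{v\}$.

If $B=B_0$, use $f_*^kB_0=B_0$ to fix $e\in(v,\beta]\cap W$ with $f^k[v,e]\subset[v,\beta]$. Suppose $d(v,z)<d(v,e)$. The point $m$ of $[v,\beta]$ nearest to $z$ then lies in $(v,e)$. By similarity, the point of $[v,\beta]$ nearest to $f^kz$ is $f^km$, which is strictly farther from $v$ than $m$ is. So $[\beta,f^kz]$ and $[v,z]$ have disjoint projections to $[v,\beta]$, and they are disjoint. $\square$

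## 5. Proof of Theorem B

Write $\lambda=\lambda(\theta)$, and let $d$ be a normalized eigenmetric (Proposition 6). Put $\epsilon(\phi)=\operatorname{diam}_d[\theta,\phi]$. By (10) and continuity, it suffices to prove the expansion with error $o(\epsilon(\phi))$ for dyadic $\phi\ne\theta$. Throughout, such angles $\phi$ tend to $\theta$, from the right if $\theta$ is periodic.

**Step 1: the initial combinatorics stabilize.** Fix $K$. For $\phi$ close to $\theta$, the points $\phi_0,\dots,\phi_{K-1}$ are distinct, because the denominator of $\phi$ tends to infinity. Moreover,
$$S_\phi(\phi_i,\phi_j)=S_\theta(\phi_i,\phi_j)=S_\theta(\theta_i,\theta_j)\qquad(i,j<K).\tag{11}$$
This is clear unless some $\theta_i$ is an endpoint of a semicircle. In that case $\theta$ is periodic and $\phi=\theta+s$ with $s>0$. The endpoint moves to $\theta_i+s/2$, while $\phi_i=\theta_i+2^is$. So (11) follows from our half-open convention.

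Consequently, for fixed $i,j,n$ and all $\phi$ close to $\theta$,
$$T_\phi^nS_\phi(\phi_i,\phi_j)=T_\theta^nS_\theta(\theta_i,\theta_j).\tag{12}$$

**Step 2: $u_\phi$ is concentrated on early iterates.** Taking $g=1$ in (2) gives $u_\phi(S_\phi)=\lambda(\phi)-1$.

Let $m$ be the sum of the two marginals of $u_\phi$, so that $m$ has mass $2$. If $\chi(\phi)=0$, then (2) with $g(x,y)=\chi(x)+\chi(y)$ gives $\lambda(\phi)\,m(\chi)=m(\chi(2\,\cdot))$. Apply this $K$ times, starting with the indicator function of the complement of $\{\phi_0,\dots,\phi_{K-1}\}$. We obtain
$$u_\phi\{(\phi_i,\phi_j):i,j<K\}\ge1-2\lambda(\phi)^{-K}.\tag{13}$$

**Step 3: $u_\phi(d)\to\lambda-1$.** From any sequence $\phi\to\theta$, extract a subsequence along which $u_\phi\{(\phi_i,\phi_j)\}\to w_{ij}$ for all $i,j\ge0$. By Step 1 and (13), $\sum w_{ij}=1$. For the same reason, if the functions $g_\phi$ are uniformly bounded and $g_\phi(\phi_i,\phi_j)\to g_{ij}$, then $u_\phi(g_\phi)\to\sum w_{ij}g_{ij}$.

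Take $g_\phi=T_\phi^nS_\phi$. By (2) and (12),
$$\sum w_{ij}\,T_\theta^nS_\theta(\theta_i,\theta_j)=\lambda^n(\lambda-1).$$
Hence $\sum w_{ij}(1-\lambda t)D_t(\theta_i,\theta_j)=\lambda-1$ for $0<t<1/\lambda$. Passing to the uniform limit gives $\sum w_{ij}d(\theta_i,\theta_j)=\lambda-1$. Taking $g_\phi=d$ proves the claim.

**Step 4: conclusion.** Fix $K$. Use (11) and Lemma 9, with $z=\pi(\phi)$ and $1\le k\le K$. For $\phi$ close to $\theta$ they give
$$T_\phi d-T_\theta d=2\big(\psi(\phi)-\psi(\theta)\big)S_\phi$$
at all pairs $(\phi_i,\phi_j)$ with $i,j<K$. At any other pair, the two sides differ by at most $4\epsilon(\phi)$, by Lemma 1(iii). So (8) and (13) give
$$\Big|(\lambda(\phi)-\lambda)\,u_\phi(d)-2(\lambda(\phi)-1)\big(\psi(\phi)-\psi(\theta)\big)\Big|\le8\lambda(\phi)^{-K}\epsilon(\phi).$$
Here $K$ is arbitrary, both $u_\phi(d)$ and $\lambda(\phi)-1$ tend to $\lambda-1>0$, and $|\psi(\phi)-\psi(\theta)|\le\epsilon(\phi)$. The theorem follows. $\square$

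**Corollary 10.** *Let $h(\theta)>0$ and let $d$ be a normalized eigenmetric. For small $\delta$,*
$$\operatorname{diam}_d[\theta,\theta+\delta]\le8\,\omega(\theta,\delta).$$
*If $\theta$ is not periodic, the same holds for $[\theta-\delta,\theta]$.*

*Proof.* Choose $\phi$ in the interval to maximize $M=|\psi(\phi)-\psi(\theta)|$. By (10), the diameter is at most $4M$. By Theorem B, for small $\delta$ we have $M\le|\lambda(\phi)-\lambda(\theta)|\le2\omega(\theta,\delta)$. $\square$

## 6. Proof of Theorem A

Let $\lambda=\lambda(\theta)=2^\alpha>1$. Take a normalized eigenmetric and rescale it so that $\|d\|=1$. By Proposition 7 and Corollary 10, it remains to estimate $d$ on short intervals.

### 6.1 Unfolding an interval

For a finite set $F\subset\mathbb R$, let $V(F)$ be the sum of $d$ over pairs of consecutive points of $F$. Adding points cannot decrease $V$.

Suppose $F$ has at most $K$ points and lies in an interval of length one. Summing (4) gives $V(F)\le\lambda^{-m}(K+2^{m+1})$ for every $m$. Choosing $K\le2^m<2K$ yields
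$$V(F)\le5K^{1-\alpha}.\tag{14}$$

Now let $x<y\le x+2^{-N}$. Let $E$ be the set of $b\in\{0,\dots,N-1\}$ for which $(x,y]$ contains a point $z_b$ with $2^{N-b}z_b\equiv\theta$. This point is unique. Put
$$y_b=2^Nz_b,\qquad F=\{2^Nx,2^Ny\}\cup\{y_b:b\in E\}.$$
Then $y_b\equiv\theta_b$, and
$$\lambda^Nd(x,y)=V(F).\tag{15}$$
To see this, apply $Td=\lambda d$ a total of $N$ times. Before each step, every current interval $(a,a']$ has length at most $\frac12$. It therefore contains at most one preimage of $\theta$, and it contains one exactly when $S(a,a')=1$. The step cuts the interval at that preimage and doubles the pieces.

For $b<b'$ in $E$, multiplying $z_{b'}-z_b$ by $2^{N-b}$ gives
$$(2^{b'-b}-1)\theta\equiv2^{-b}(y_{b'}-y_b)\pmod 1,\qquad|y_{b'}-y_b|<1.\tag{16}$$
In particular, $\theta_{b'-b}$ is within $2^{-b}$ of $\theta$.

For the upper bounds below, choose $N$ with $2^{-N-1}<\delta\le2^{-N}$, so that $\lambda^{-N}\le2\delta^\alpha$. By Proposition 7 and (15), any bound on $V(F)$ that is uniform in $x,y$ is, up to a constant factor, a bound on $Q(\delta)$ for $\delta<\delta_0$. For $\delta\ge\delta_0$ we have $Q(\delta)\le(\log 2)/\delta_0$.

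### 6.2 Part (a)

**Lower bound.** The endpoints $a,a'$ of a dyadic interval of length $2^{-n}$, $n\geq1$, are sent to $0$ and $\frac12$ by multiplication by $2^{n-1}$. By (6),
$$d(a,a')\ge\lambda^{1-n}d(0,\tfrac12).\tag{17}$$
The interval $[\theta,\theta+\delta]$ contains a dyadic interval of length at least $\delta/4$. So (7) and Corollary 10 give $\liminf Q>0$.

**Upper bound.** We must show that $V(F)\le C(\log N)^{1-\alpha}$ for $N\ge4$. The argument is a version on the circle of the Fine–Wilf periodicity argument for words.

List $E$ as $b_1<\dots<b_s$. Call an index $i$ with $1<i<s$ *crowded* if $b_{i+1}\le\frac32b_{i-1}$. Only $O(\log N)$ indices are not crowded. Let $F_0$ consist of the corresponding points $y_{b_i}$, together with $2^Nx$ and $2^Ny$. By (14), $V(F_0)=O((\log N)^{1-\alpha})$. We show that the crowded indices add only a bounded amount.

Let $i$ be crowded, and put $b=b_{i-1}$, $q=b_i-b$ and $q'=b_{i+1}-b$. Then $q<q'\le b/2$. Define $\eta,\eta'$ by
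$$y_{b_i}-y_b=2^b(2^q-1)\eta,\qquad y_{b_{i+1}}-y_b=2^b(2^{q'}-1)\eta'.$$
By (16), $|\eta|,|\eta'|<2^{-b}$, and both $(2^q-1)(\theta-\eta)$ and $(2^{q'}-1)(\theta-\eta')$ are integers. If $\eta\ne\eta'$, this forces $|\eta-\eta'|>2^{-q-q'}\ge2^{1-b}$, which is impossible. So $\eta=\eta'$.

The exact period $p$ of $\theta-\eta$ therefore divides both $q$ and $q'$. Since
$$2^{b_i}(2^{q'-q}-1)|\eta|=|y_{b_{i+1}}-y_{b_i}|<1,$$
we obtain $2^{b_i}|\eta|<2^{1-p}$.

If $\eta=0$, then $y_{b_i}=y_{b_{i-1}}$, and the index contributes nothing. Otherwise define the integer $m=m(i)$ by $2^{-m-1}<2^{b_i}|\eta|\le2^{-m}$. Then
$$m\ge p-1,\qquad|y_{b_i}-y_{b_{i-1}}|\le2^{-m}.$$
Each value $m$ occurs for at most $m+1$ indices. Indeed, there are at most $m+1$ choices of $p$. The period $p$ determines $\eta$, because $|\eta|<2^{-p-1}$ and points of period $p$ are more than $2^{-p}$ apart. Finally, $m$ and $\eta$ determine $b_i$.

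Insert the crowded points into $F_0$ in order of increasing $i$. By (5) and the triangle inequality, inserting a point within $2^{-m}$ of an existing point increases $V$ by at most $2(m+1)\lambda^{-m}$. Hence
$$V(F)\le V(F_0)+2\sum_{m\ge0}(m+1)^2\lambda^{-m}.$$
All constants depend only on a positive lower bound for $h(\theta)$. This proves (a).

### 6.3 Part (b)

By (a), it suffices to bound $V(F)$ independently of $x,y,N$.

**Non-recurrent angles.** If $\theta$ has period $p$, then $F$ has at most $p+2$ points. If $\theta$ is non-recurrent and not periodic, its iterates $\theta_q$, $q\geq1$, stay a definite distance from $\theta$. Then (16) bounds every element of $E$ except the largest, so $\#F$ is bounded. In both cases (14) applies.

**Finite trees.** Suppose $\theta$ is not periodic and its Hubbard tree is finite. Let $\nu^k$ be the $k$th iterate of the critical value in that tree. The arc $[\nu^i,\nu^j]$ contains the critical point exactly when $S(\theta_i,\theta_j)=1$. In that case its two halves map homeomorphically onto $[\nu^{i+1},\nu^0]$ and $[\nu^0,\nu^{j+1}]$. Otherwise it maps homeomorphically onto $[\nu^{i+1},\nu^{j+1}]$.

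By induction, $T^nS(\theta_i,\theta_j)$ counts the points of $[\nu^i,\nu^j]$ that reach the critical point after $n$ steps. No $\nu^k$ is such a point, so these counts are additive when an arc is split at $\nu^k$. The same is then true of $d$. Thus $\nu^k\in[\nu^i,\nu^j]$ implies $v_k\in[v_i,v_j]$. The Hubbard tree is spanned by finitely many $\nu^i$, so all the $v_k$ lie in a subtree $H\subset X$ of finite length.

For $w\in H$, the set $A_w=\{a\in[0,1]:w\in[\beta,\pi(a)]\}$ is an interval, by (9). Up to one point, the arc $[\pi(a),\pi(a')]$ consists of those $w$ for which exactly one of $a,a'$ lies in $A_w$. The points $y_b$, taken in increasing order, go at most once around the circle. So all but finitely many $w\in H$ lie on at most two of the arcs joining their consecutive images. Therefore
$$V(F)\le2+2\operatorname{length}(H).$$
This proves (b).

### 6.4 The upper bound in (d)

By the Borel–Cantelli lemma, for almost every $\theta$ there is $\kappa>0$ such that $\theta_q$ is at distance at least $\kappa q^{-2}$ from $\theta$ for all $q\ge1$. By (16), any $b<b'$ in $E$ then satisfy $b'\ge\sqrt\kappa\,2^{b/2}$. Hence $\#E=O(\log^*N)$, and (14) gives the upper bound.

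### 6.5 Ladders

Let $\theta=0.a_1a_2\dots$ be irrational, written in binary. List the non-empty binary words $s_1,s_2,\dots$ in order of increasing length. A *ladder of length $K$ and height $N$* is a sequence $0\le b_1<\dots<b_{K+1}=N$ such that, for each $i\le K$:

- the sequence $a_{b_i+1}a_{b_i+2}\dots$ begins with $s_i$;
- the word $a_1\dots a_{b_i}$ is a suffix of $a_1\dots a_{b_{i+1}}$.

**Lemma 11.** *There is $\kappa=\kappa(\theta)>0$ such that, if $\theta$ has a ladder of sufficiently large length $K$ and height $N$, then $Q(2^{-N})\ge\kappa K^{1-\alpha}$.*

*Proof.* Let $[x,y]$ be the dyadic interval of length $2^{-N}$ that contains $\theta$. For $i\le K$, the number
$$0.a_1\dots a_{N-b_i}\,a_1a_2a_3\dots$$
has the same first $N$ digits as $\theta$. So $b_i\in E$.

Translate $F$ by an integer so that it lies in $[0,1]$. It then contains $0$, $1$ and all the $\theta_{b_i}$. Let $m$ be maximal with $2^{m+1}\le K$. Every word of length $m$ is among $s_1,\dots,s_K$, so $F$ meets every dyadic interval of length $2^{-m}$.

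Fix $\ell\ge1$ such that $2(\ell+3)\lambda^{-\ell}\le\frac12\lambda d(0,\frac12)$, and put $n=m-\ell$. For $K$ large we have $n\geq 1$. Let $g_j=j2^{-n}$. For $0\le j<2^n$ choose $g_j'\in F\cap[g_j,g_j+2^{-m}]$, and set $g'_{2^n}=1$.

The intervals $(g_j,g_j']$ are disjoint. In the sum $\sum_jP_m(g_j,g'_j)$, the values $k\le n$ contribute at most $2^{n+1}$ in total, and each $k$ with $n<k\le m$ contributes at most $2^n$. By (4),
$$\sum_j d(g_j,g_j')\le(\ell+3)2^n\lambda^{-m}.$$
Together with (17), this gives
$$V(F)\ge\sum_jd(g_j,g_{j+1})-2\sum_jd(g_j,g_j')\ge\tfrac12\lambda\, d(0,\tfrac12)\,(2/\lambda)^n.$$
The right side is comparable to $K^{1-\alpha}$. Now apply (15), and Corollary 10 on both sides of $\theta$. $\square$

### 6.6 Parts (c), (d) and (e)

**Dense orbits.** If $\theta$ has a dense orbit, every word occurs infinitely often in its expansion. Let $b_1$ be the position just before an occurrence of $s_1$. Given $b_i$, take the first occurrence of the word $a_1\dots a_{b_i}s_{i+1}$ that starts after position $1$. Let $b_{i+1}$ be the position just before the final block $s_{i+1}$ of that occurrence.

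This produces ladders of every length. Since $\alpha<1$ by (F3), Lemma 11 proves (c).

**Almost every angle.** The probability that some word of length $n$ is missing from the blocks $a_{jn+1}\dots a_{jn+n}$, $1\le j\le4^n$, is at most $2^ne^{-2^n}$. This is summable. So for almost every $\theta$, the preceding construction satisfies, for all large $i$,
$$b_{i+1}\le n(4^n+1),\qquad\text{where } n=b_i+|s_{i+1}|\le2b_i+2.$$
Thus $b_{i+1}\le\exp(\exp b_i)$ for large $i$. The ladder of length $K$ therefore has height $N$ with $\log^*(2^N)\le2K+O(1)$. Lemma 11 gives the lower bound in (d).

**Generic angles.** Let $U_L$ be the set of irrational angles that have a ladder of some length $K\ge L$ and height at most $4^K$. A ladder depends on finitely many digits, so $U_L$ is open in the irrationals.

To see that $U_L$ is dense, start from any word $Z_1$ and define $Z_{i+1}=Z_is_iZ_i$, as in the construction of Zimin words. Every irrational angle beginning with $Z_{K+1}$ has the ladder $b_i=|Z_i|$. Since $|s_i|\le i$, its height is at most $2^K(|Z_1|+2)$, and this is at most $4^K$ for large $K$.

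Hence $\bigcap_LU_L$ is residual. For $\theta\in\Omega\cap\bigcap_LU_L$, Lemma 11 applies for infinitely many $N$ with $K\ge\log_4N$. This gives the lower bound in (e). The upper bound is contained in (a). Theorem A is proved. $\square$

## 7. Proof of Theorem C

By the symmetry $h(-\phi)=h(\phi)$, it suffices to treat $x\ge0$. Let $d$ be a normalized eigenmetric, and put $g(x)=\psi(\theta+x)-\psi(\theta)$.

Fix $n$. For small $s>0$ we have $P_n(\theta,\theta+s)=0$. So $Td=\lambda_0d$ gives
$$\lambda_0^n\,d(\theta+x,\theta+y)=d(\theta_n+2^nx,\theta_n+2^ny)\qquad(x,y\in[0,s]).$$
Apply this with $n=l$ and $n=l+p$, where $\theta_l=\theta_{l+p}$. After decreasing $s$, we have $\theta+2^ps<1$ and
$$d(\theta+2^px,\theta+2^py)=\lambda_0^p\,d(\theta+x,\theta+y)\qquad(x,y\in[0,s]).\tag{18}$$

We claim that $g(2^px)=\lambda_0^pg(x)$ for small $x\ge0$. If $g\ge0$ on $[0,s]$, then $g(x)=d(\theta,\theta+x)$ there by (9), and the claim follows from (18).

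Otherwise fix $y\in(0,s]$ with $g(y)<0$. For $y'\in\{y,2^py\}$ and small $x\ge0$, we have $\min_{[x,y']}g=\min_{[0,y']}g$. So (9) gives
$$g(x)=d(\theta+x,\theta+y')-d(\theta,\theta+y').$$
Use this for $(x,y)$ and for $(2^px,2^py)$. The claim again follows from (18).

Let $G$ be the continuous function on $[0,\infty)$ that equals $2g$ near $0$ and satisfies $G(2^px)=\lambda_0^pG(x)$. It is non-constant by (7), (10) and (17). Theorem B gives, uniformly for $x$ in bounded sets,
$$\lambda_0^{np}\big(\lambda(\theta+2^{-np}x)-\lambda_0\big)=G(x)+o(1)\cdot\operatorname{osc}_{[0,x]}G.\qquad\square$$
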